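\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,latexsym}
\usepackage[a4paper]{geometry}

\newcommand{\ep}{\varepsilon}
\newcommand{\re}{\mathbb{R}}
\newcommand{\Ghat}{\widehat{G}}
\newcommand{\Cmu}{\mathcal{C}_{\mu}}
\newcommand{\Ng}{\mathcal{N}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\qed}{{\penalty 10000\mbox{$\quad\Box$}}}
\newcommand{\step}[1]{\paragraph{\textmd{\textit{#1}}}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}

\title{The Bardos--Tartar conjecture on compact surfaces and in planar
domains with Lions boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the two-dimensional Navier--Stokes equations on a smooth
compact oriented surface, for instance a bounded planar domain. On the
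boundary, if there is one, the normal velocity and the vorticity vanish.

For every bounded time-dependent force, we show that the initial data
whose solutions exist for all negative times are dense in the energy
space. This is the property conjectured by Bardos and Tartar, recently
established by Barnes, Liew and Titi in the periodic case. We also
estimate the error in terms of the backward growth rate of the
approximating solution. For smooth data on a closed surface, it decays
faster than any power of that rate, in every Sobolev norm.

The proof is based on a modified Dirichlet quotient. It is carried out
for an abstract evolution equation, and it does not require large gaps
in the spectrum.

\bigskip
\noindent\textbf{Mathematics Subject Classification 2020 (MSC2020):}
35Q30, 35B40, 35K90, 76D05.
\end{abstract}

\section{Introduction}

This paper concerns the behavior for negative times of solutions to
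\begin{equation}
 u'(t)+Au(t)+B(u(t),u(t))=f(t),
 \label{eq}
\end{equation}
where $A$ is a nonnegative self-adjoint operator with compact resolvent
on a Hilbert space $H$, and the quadratic term $B$ conserves both the
energy $|u|^{2}$ and the enstrophy $|A^{1/2}u|^{2}$. The main example is
the Navier--Stokes system in dimension two. We call a solution
\emph{eternal} if it is defined for all $t\in\re$.

If $B$ and $f$ vanish, every finite combination of eigenvectors of $A$
is the initial value of an eternal solution, and so these initial values
are dense in $H$. A nonlinear term can destroy this picture. For the
Kuramoto--Sivashinsky equation, for example, all eternal solutions lie
in the global attractor (see~\cite{KM}, and~\cite{GT} for other models).
In 1973 Bardos and Tartar~\cite{BT} conjectured that the Navier--Stokes
semigroup $S(t)$ behaves in this respect like the linear one, in the
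sense that its range $S(t)H$ is dense in $H$.\bigskip

The problem has been studied in depth under periodic boundary
conditions. Let $\lambda_{n}$ be the eigenvalues of $A$, and let $P_{n}$
be the projection on the first $n$ eigenvectors. Constantin, Foias,
Kukavica and Majda~\cite{CFKM} showed that, whenever
$\lambda_{n}<\lambda_{n+1}$, one can prescribe $P_{n}u(0)$ within a
class of eternal solutions which grow at most exponentially as
$t\to-\infty$. They deduced that initial values of eternal solutions are
dense for the $H^{-1}$ norm. Higher norms of these solutions were
estimated by Dascaliuc~\cite{D}, and Vukadinovi\'c~\cite{V} obtained
density in the energy norm for certain filtered equations. Very
recently Barnes, Liew and Titi~\cite{BLT} proved that the solutions
of~\cite{CFKM} are dense in the energy norm, which settles the
conjecture in the two-dimensional periodic case.

To our knowledge, no such result is available in a domain with boundary
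or on a curved surface. A model case is the system
\begin{equation}
 u_{t}+(u\cdot\nabla)u-\Delta u+\nabla p=f,
 \qquad \dive u=0
 \label{eq0:ns}
\end{equation}
in a smooth bounded domain $\Omega\subseteq\re^{2}$, with the slip
conditions of J.-L.~Lions~\cite{L},
\begin{equation}
 u\cdot\mathbf{n}=0,\qquad \curl u=0\qquad\mbox{on }\partial\Omega.
 \label{bc}
\end{equation}

The construction of~\cite{CFKM} extends to this case. However, for a
regular target $u_{0}$ and a solution with $P_{n}u(0)=P_{n}u_{0}$, it
only yields
\begin{equation}
 |u(0)-u_{0}|^{2}\leq C\,\frac{\lambda_{n}}{\lambda_{n+1}-\lambda_{n}}.
 \label{est0:old}
\end{equation}
To deduce even $H^{-1}$ convergence from (\ref{est0:old}) one needs
unbounded gaps between eigenvalues. On the square torus they exist for
arithmetic reasons. In a general domain, Weyl's law guarantees no more
than infinitely many gaps above some fixed $\gamma>0$.\bigskip

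We prove that these gaps are enough. Theorem~\ref{thm:est} is an
estimate for \emph{all} eternal solutions which grow at most like
$e^{\lambda_{n}|t|}$ and have prescribed low modes. Along the gaps given
by Weyl's law, it replaces (\ref{est0:old}) with
$$|u(0)-u_{0}|^{2}\leq\frac{C}{\lambda_{n}}.$$
Density in $H$ follows (Theorem~\ref{thm:dense}), and so does density in
$D(A^{1/2})$ when the force is continuous in time.

As an application we obtain the Bardos--Tartar property for
(\ref{eq0:ns})--(\ref{bc}) in every smooth bounded planar domain, and
more generally on every smooth compact oriented surface, with or without
boundary. There is no restriction on the metric, the topology, the
viscosity, or the size of the force, which may depend on time. On closed
surfaces, smooth fields are approximated in $C^{\infty}$ faster than any
power of $\lambda_{n}$, just as they are by their eigenfunction
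expansions. Flat tori are a special case, in which density in $H$ is the
theorem of~\cite{BLT}. Our proof does not rely on that paper. We do not
treat the no-slip condition, for which the nonlinear term does not
conserve enstrophy.\bigskip

Dirichlet quotients $|A^{1/2}u|^{2}/|u|^{2}$ have been a basic tool in
this subject since~\cite{BT} (see also~\cite{FS,CFKM}). Here we use them
in a way that resembles the work of Ghisi, Gobbino and Haraux~\cite{GGH}
on slow solutions of damped hyperbolic equations. Those authors adapt
the denominator of the quotient to the behavior they expect, and then
correct the quotient by a mixed term, so as to obtain a differential
inequality that can be integrated. We make two similar modifications.
Let $\mu=\lambda_{n}$, and let $w(s)=u(-s)-u_{0}$ be the error, read
backward in time. We consider
$$\Ghat(s)=\frac{|A^{1/2}w(s)|^{2}-\mu|w(s)|^{2}}{\rho(s)^{2}}
 +\frac{2\langle w(s),(A-\mu)u_{0}\rangle}{R^{2}},$$
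where $\rho(s)$ is a multiple of $e^{\mu s}$ and $R$ is of order
$\sqrt{\mu}$. At $s=0$ the mixed term is negligible, and $\Ghat$ is
close to $\gamma$. When $\rho$ reaches $R$, the mixed term completes the
square. Then $\Ghat$ can be expressed through the solution itself, and
the growth condition on $u$ forces it to be much smaller than $\gamma$.

It remains to see that, unless the error was already small, $\Ghat$
cannot drop by that much. A direct estimate allows a drop of order
$\log\mu$, which is useless when gaps are bounded. We improve it to
$o(1)$ by showing that $w/\rho$ stays close to a fixed vector whose
spectrum lies in a narrow band. Such a vector is almost a stationary
Euler flow, and hence it exchanges very little energy with $u_{0}$. The
use of a narrow band in place of a large gap recalls the spatial
averaging method of Mallet-Paret and Sell~\cite{MPS}. Here, instead of
properties of lattice points, we use Sogge's bounds for spectral
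clusters~\cite{S1,S2}, which hold on every compact surface.\bigskip

Section~\ref{sec:statements} contains the hypotheses and the abstract
statements, whose proofs occupy Section~\ref{sec:proofs}. The
Navier--Stokes equations are treated in Section~\ref{sec:appl}.

\section{Abstract framework and main results}\label{sec:statements}

Throughout the paper we make the following assumption.
\begin{itemize}
 \item[(Hp1)] $H$ is an infinite-dimensional real Hilbert space, and $A$
 is a nonnegative self-adjoint operator on $H$ with compact resolvent.
 The force $f:\re\to H$ is measurable, and $F$ is a positive number such
 that $|f(t)|\leq F$ for all $t$.
\end{itemize}

We fix an orthonormal basis $\{e_{j}\}$ of eigenvectors of $A$, with
eigenvalues $0\leq\lambda_{1}\leq\lambda_{2}\leq\ldots$ We write $P_{n}$
for the orthogonal projection on the span of $e_{1},\ldots,e_{n}$, and
$Q_{n}:=I-P_{n}$. For $k\geq 0$ we set $V_{k}:=D(A^{k/2})$, with norm
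$|u|_{k}:=|(I+A)^{k/2}u|$.

The basic assumptions on the nonlinear term involve a constant $K\geq1$.
\begin{itemize}
 \item[(Hp2)] The map $B:V_{2}\times V_{2}\to H$ is bilinear and
 symmetric, and for all $u,v\in V_{2}$
 \begin{gather}
  |B(u,v)|\leq K\left(|u|_{1}|v|_{2}+|u|_{2}|v|_{1}\right),
  \label{hp:cont}\\
  \langle B(u,u),u\rangle=\langle B(u,u),Au\rangle=0.
  \label{hp:cons}
 \end{gather}
 \item[(Hp3)] For all $u,v\in V_{2}$ and $\phi\in V_{3}$,
 $$|\langle B(u,v),\phi\rangle|\leq K|\phi|_{3}\,|u|\,|v|,
 \qquad |B(u,\phi)|\leq K|\phi|_{3}\,|u|_{1}.$$
\end{itemize}

A \emph{solution} on an interval $I$ is a function which belongs to
$L^{2}(J;V_{2})\cap H^{1}(J;H)$ for every compact interval
$J\subseteq I$ and satisfies (\ref{eq}) almost everywhere. Any function
with this regularity is continuous with values in $V_{1}$, and
$|A^{1/2}u|^{2}$ is locally absolutely continuous with derivative
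$2\langle u',Au\rangle$.

Given $\mu>0$, we say that an eternal solution is \emph{$\mu$-slow} if
$$|u(t)|=O(e^{\mu|t|})\qquad\mbox{as }t\to-\infty.$$

The next existence result is essentially the one of~\cite{CFKM}. We
include a proof, along the same lines, because our setting is more
general.

\begin{prop}\label{prop:exist}
Assume (Hp1) through (Hp3), and let $0<\lambda_{n}<\lambda_{n+1}$. Then
for every $u_{0}\in H$ there is a $\lambda_{n}$-slow solution such that
$P_{n}u(0)=P_{n}u_{0}$.
\end{prop}

Our task is to control the high modes of these solutions. We need three
more hypotheses, in which $|\cdot|_{*}$ is an auxiliary norm on $V_{2}$
such that $|\phi|_{*}\leq K|\phi|_{2}$. In the applications it is the
$L^{\infty}$ norm.
\begin{itemize}
 \item[(Hp4)] For all $\mu\geq K$ and all $u,\phi\in V_{2}$,
 $$|\langle B(u,u),\phi\rangle|\leq
 K\mu^{-1/2}\,|\phi|_{*}\,|u|\,|(A-\mu)u|.$$
 \item[(Hp5)] For all $\mu\geq K$, every $a$ in the span of
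 $\{e_{j}:\mu<\lambda_{j}\leq\mu+\mu^{1/4}\}$ satisfies
 $$|a|_{*}\leq K\mu^{1/4}|a|.$$
 \item[(Hp6)] There is $\gamma>0$ such that the set
 $\Ng:=\{n:\lambda_{n}>0,\ \lambda_{n+1}-\lambda_{n}\geq\gamma\}$ is
 infinite.
\end{itemize}

We measure the error by means of the quadratic form
$$\Psi_{\mu}(u):=|A^{1/2}u|^{2}-\mu|u|^{2}.$$
If $n\in\Ng$ and $\mu=\lambda_{n}$, then every $q\in Q_{n}V_{1}$
satisfies
\begin{equation}
 |q|^{2}\leq\frac{\Psi_{\mu}(q)}{\gamma},
 \qquad
 |q|_{1}^{2}\leq\left(1+\frac{1+\mu}{\gamma}\right)\Psi_{\mu}(q).
 \label{est:coercive}
\end{equation}

Our main estimate compares a slow solution with any regular curve that
has the same low modes at $t=0$.

\begin{thm}[Error estimate for all slow solutions]\label{thm:est}
Assume (Hp1) through (Hp6). Let $k\geq 1$, let
$v\in C^{1}([-1,0];V_{5})$, and set
$$g(t):=v'(t)+Av(t)+B(v(t),v(t))-f(t).$$

Then there is a number $\mu_{0}$, depending only on $k$, $K$, $F$,
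$\gamma$ and the norm of $v$, with the following property. If $n\in\Ng$
and $\mu:=\lambda_{n}\geq\mu_{0}$, then every $\mu$-slow solution with
$P_{n}u(0)=P_{n}v(0)$ satisfies
\begin{equation}
 \Psi_{\mu}(u(0)-v(0))\leq
 \mu^{-k}+2\int_{-1}^{0}e^{2\mu t}|g(t)|^{2}\,dt.
 \label{th:est}
\end{equation}
\end{thm}

The Bardos--Tartar property follows from the simplest choices of $v$.

\begin{thm}[Density of eternal solutions]\label{thm:dense}
Assume (Hp1) through (Hp6), and let $u_{0}\in V_{5}$. For each
$n\in\Ng$, let $u_{n}$ be any $\lambda_{n}$-slow solution with
$P_{n}u_{n}(0)=P_{n}u_{0}$.
\begin{enumerate}
 \item[(1)] There is a constant $M$, independent of the choice of
 $u_{n}$, such that
 $$|u_{n}(0)-u_{0}|\leq M\lambda_{n}^{-1/2}
 \qquad\mbox{for all large }n\in\Ng.$$
 \item[(2)] If $f$ is continuous at $t=0$, then
 $|u_{n}(0)-u_{0}|_{1}\to 0$ as $n\to+\infty$ in $\Ng$.
\end{enumerate}

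In particular, the values at $t=0$ of eternal solutions with at most
exponential backward growth are dense in $H$. In case (2) they are also
dense in $V_{1}$.
\end{thm}

\begin{rmk}
\begin{em}
All these values belong to $V_{1}$, which is a countable union of
compact subsets of $H$. Thus the dense set in Theorem~\ref{thm:dense} is
meagre in $H$, and in particular it has no interior points.
\end{em}
\end{rmk}

\section{Proofs}\label{sec:proofs}

\subsection{An invariant region}

For $\mu>0$ we set
$$\Cmu:=\left\{u\in V_{1}:\Psi_{\mu}(u)\leq\frac{F^{2}}{4\mu}\right\}.$$
Since $\Psi_{\mu}(u)=\Psi_{\mu}(P_{n}u)+\Psi_{\mu}(Q_{n}u)$, for every
$n$ we have
\begin{equation}
 (\lambda_{n+1}-\mu)|Q_{n}u|^{2}\leq\Psi_{\mu}(Q_{n}u)\leq
 \mu|P_{n}u|^{2}+\frac{F^{2}}{4\mu}
 \qquad\forall u\in\Cmu.
 \label{est:cone}
\end{equation}

The following is a version of the classical monotonicity of the
Dirichlet quotient used in~\cite{CFKM}.

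\begin{prop}\label{prop:cone}
Assume (Hp1) and (Hp2). Let $\mu>0$, and let $u$ be a solution on an
interval $I$.
\begin{enumerate}
 \item[(1)] If $u(t_{0})\in\Cmu$, then for every $t\geq t_{0}$ in $I$ we
 have $u(t)\in\Cmu$ and
 \begin{equation}
  |u(t_{0})|\leq e^{\mu(t-t_{0})}\left(|u(t)|+2F/\mu\right).
  \label{est:growth}
 \end{equation}
 \item[(2)] If $u$ is $\mu$-slow, then $u(t)\in\Cmu$ for every
 $t\in\re$.
\end{enumerate}
\end{prop}

\step{Proof}
We multiply (\ref{eq}) by $(A-\mu)u$. By (\ref{hp:cons}) the nonlinear
term disappears, and
$$\frac{1}{2}\frac{d}{dt}\Psi_{\mu}(u)=
 -\mu\Psi_{\mu}(u)-|(A-\mu)u|^{2}+\langle f,(A-\mu)u\rangle
 \leq-\mu\Psi_{\mu}(u)+\frac{F^{2}}{4}.$$
Therefore
\begin{equation}
 t\mapsto e^{2\mu t}\left(\Psi_{\mu}(u(t))-\frac{F^{2}}{4\mu}\right)
 \quad\mbox{is nonincreasing},
 \label{est:monot}
\end{equation}
and $\Cmu$ is forward invariant. Now set
$\eta:=(|u|^{2}+F^{2}/(4\mu^{2}))^{1/2}$. As long as $u\in\Cmu$ we have
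$|A^{1/2}u|^{2}\leq\mu\eta^{2}$, so that
$$\eta\eta'=-|A^{1/2}u|^{2}+\langle f,u\rangle\geq-\mu\eta^{2}-F\eta.$$
Hence $e^{\mu t}(\eta+F/\mu)$ is nondecreasing for $t\geq t_{0}$, which
gives (\ref{est:growth}).

To prove (2), suppose that $u(t_{0})\notin\Cmu$ for some $t_{0}$. Then
$u(t_{0})\notin\mathcal{C}_{\sigma}$ for some $\sigma>\mu$. By
(\ref{est:monot}) with $\sigma$ in place of $\mu$, there is $c>0$ such
that $|A^{1/2}u(t)|^{2}\geq ce^{-2\sigma t}$ for all $t\leq t_{0}$. This
contradicts the energy identity, which gives
$$\int_{t}^{t_{0}}|A^{1/2}u|^{2}\,d\tau\leq
 \frac{1}{2}|u(t)|^{2}+F\int_{t}^{t_{0}}|u|\,d\tau=O(e^{2\mu|t|})$$
as $t\to-\infty$.\qed

\subsection{Proof of Proposition~\ref{prop:exist}}

Let $\mu:=\lambda_{n}$. For $N>n$ we consider the Galerkin system
$$u'+Au+P_{N}B(u,u)=P_{N}f$$
in $P_{N}H$. Its solutions depend continuously on the data, and they are
global forward in time because $|u|'\leq F$. The identities
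(\ref{hp:cons}) hold for $P_{N}B$ on $P_{N}H$, so
Proposition~\ref{prop:cone}(1) applies to this system with the same
proof.

\step{Prescribing the low modes}
For $\xi\in P_{n}H$, let $u_{\xi}$ be the Galerkin solution with
$u_{\xi}(-N)=\xi$. Since $\Psi_{\mu}(\xi)\leq 0$, it stays in $\Cmu$ for
$t\geq-N$. By (\ref{est:growth}) and (\ref{est:cone}),
$$|P_{n}u_{\xi}(t)|\to+\infty\quad\mbox{as }|\xi|\to+\infty,
 \quad\mbox{uniformly for }t\in[-N,0].$$
Thus the maps $\xi\mapsto P_{n}u_{\xi}(t)$ form a homotopy which starts
from the identity and omits the value $P_{n}u_{0}$ on every large
sphere. By the invariance of the Brouwer degree, there is $\xi$ such
that $P_{n}u_{\xi}(0)=P_{n}u_{0}$. We call this solution $u^{N}$.

\step{Passing to the limit}
By (\ref{est:cone}), $|u^{N}(0)|$ is bounded independently of $N$.
Hence, with $C$ independent of $N$,
\begin{equation}
 |u^{N}(t)|\leq Ce^{\mu|t|}\qquad\forall t\geq-N.
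 \label{est:uN}
\end{equation}
Here we used (\ref{est:growth}) for $t\leq 0$, and $|u^{N}|'\leq F$ for
$t\geq 0$.

Fix a compact interval $J$. As $u^{N}(t)\in\Cmu$, the sequence is
bounded in $L^{\infty}(J;V_{1})$. The inequality
$(|A^{1/2}u^{N}|^{2})'+|Au^{N}|^{2}\leq F^{2}$ bounds it in
$L^{2}(J;V_{2})$, and then the equation and (\ref{hp:cont}) bound it in
$H^{1}(J;H)$. By Ascoli's theorem and a diagonal argument, a subsequence
converges to some $u$ in $C^{0}(J;H)$, and weakly in
$L^{2}(J;V_{2})\cap H^{1}(J;H)$, for every $J$. The first inequality in
(Hp3) allows us to pass to the limit in
$\langle B(u^{N},u^{N}),e_{j}\rangle$ for each $j$. So $u$ is an eternal
solution with $P_{n}u(0)=P_{n}u_{0}$, and it is $\mu$-slow by
(\ref{est:uN}).\qed

\subsection{Proof of Theorem~\ref{thm:est}}

We first introduce some notation and reduce the theorem to three claims.
The letter $c$ denotes positive constants which depend only on $k$, $K$,
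$F$, $\gamma$ and the norm of $v$ in $C^{1}([-1,0];V_{5})$. We take
$\mu\geq K$ large in terms of the same quantities, and we write
$\ell:=\log\mu\geq 1$.

Suppose that (\ref{th:est}) is false. For $s\in[0,1]$ set
$$y(s):=v(-s),\qquad w(s):=u(-s)-y(s),\qquad h(s):=g(-s).$$
Then $w(0)\in Q_{n}V_{1}$, $|h(s)|\leq c$, and
\begin{equation}
 w'=Aw+B(w,w)+2B(y,w)+h.
 \label{eq:w}
\end{equation}

Define $m>0$ and $\rho(s)$ by
$$\gamma m^{2}=\Psi_{\mu}(w(0)),\qquad \rho(s):=me^{\mu s}.$$
By (\ref{est:coercive}) we have $|w(0)|\leq m$. The failure of
(\ref{th:est}) implies
\begin{equation}
 \gamma m^{2}\geq\mu^{-k},
 \qquad
 \int_{0}^{1}\frac{|h(s)|^{2}}{\rho(s)^{2}}\,ds\leq\frac{\gamma}{2}.
 \label{est:contra}
\end{equation}

Next we set
$$\kappa:=F^{2}+\max_{s\in[0,1]}|y(s)|_{1}^{2},
 \qquad R:=\left(\frac{8\kappa\mu}{\gamma}\right)^{1/2}.$$
By Proposition~\ref{prop:cone}(2), $u(t)\in\Cmu$ for every $t$. The form
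$\Psi_{\mu}$ is positive on $Q_{n}V_{1}$, and
$w(0)=Q_{n}u(0)-Q_{n}y(0)$. Hence (\ref{est:cone}) gives
$$\gamma m^{2}\leq 2\Psi_{\mu}(Q_{n}u(0))+2\Psi_{\mu}(Q_{n}y(0))
 \leq 2\mu|y(0)|^{2}+\frac{F^{2}}{2\mu}+2|A^{1/2}y(0)|^{2}
 \leq 2\kappa\mu,$$
that is, $m\leq R/2$. Let $T:=\mu^{-1}\log(R/m)$ be the time at which
$\rho$ reaches $R$. By (\ref{est:contra}) we have
$R^{2}/m^{2}\leq 8\kappa\mu^{k+1}$, and so for large $\mu$
\begin{equation}
 0<T\leq\frac{c\,\ell}{\mu}\leq 1,
 \qquad
 \int_{0}^{T}\rho^{2}\,ds\leq\frac{R^{2}}{2\mu}=\frac{4\kappa}{\gamma}.
 \label{est:T}
\end{equation}

From now on we work on $[0,T]$, where we set
$$z:=\frac{w}{\rho},\qquad r:=(A-\mu)z,\qquad
 \phi:=y-\frac{Ay}{\mu},\qquad
 Z:=\max\Bigl\{1,\max_{[0,T]}|z|\Bigr\}.$$
Note that $|z(0)|\leq 1$, $\Psi_{\mu}(z(0))=\gamma$, and
$|\phi(s)|_{3}+|\phi'(s)|\leq c$. Equation (\ref{eq:w}) becomes
\begin{equation}
 z'=r+\rho B(z,z)+2B(y,z)+\frac{h}{\rho}.
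 \label{eq:z}
\end{equation}

Finally, let $a$ be the orthogonal projection of $z(0)$ on the span of
the $e_{j}$ with $\mu<\lambda_{j}\leq\mu+\mu^{1/4}$. By (Hp5),
\begin{equation}
 |a|\leq 1,\qquad |(A-\mu)a|\leq\mu^{1/4},\qquad |a|_{*}\leq K\mu^{1/4}.
 \label{est:a}
\end{equation}

We are going to prove the following.
\begin{itemize}
 \item \emph{First claim.} We have
 \begin{equation}
  \frac{\gamma}{4}+\int_{0}^{T}|r|^{2}\,ds\leq
  2\mu\int_{0}^{T}|\langle B(z,z),\phi\rangle|\,ds+c\,\ell\mu^{-1/2}Z.
  \label{claim1}
 \end{equation}
 \item \emph{Second claim.} We have $Z\leq 2$, and for every $s\in[0,T]$
 \begin{equation}
  \int_{0}^{T}|r|^{2}\,d\tau\leq c\,\ell,
  \qquad
  \left||z(s)|^{2}-|z(0)|^{2}\right|\leq c\,\ell\mu^{-1/2}.
  \label{claim2}
 \end{equation}
 \item \emph{Third claim.} For every $s\in[0,T]$,
 \begin{equation}
  |z(s)-a|^{2}\leq c\,\ell\mu^{-1/4}.
  \label{claim3}
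 \end{equation}
\end{itemize}

These claims lead to a contradiction. Since $B$ is symmetric,
$$\langle B(z,z),\phi\rangle=
 \langle B(z-a,z+a),\phi\rangle+\langle B(a,a),\phi\rangle.$$
We estimate the first term by (Hp3) and (\ref{claim3}), and the second
one by (Hp4) and (\ref{est:a}). For almost every $s\in[0,T]$ we obtain
$$|\langle B(z,z),\phi\rangle|\leq
 c\,\ell^{1/2}\mu^{-1/8}+c\,\mu^{-1/4}.$$
As $\mu T\leq c\,\ell$ and $Z\leq 2$, inequality (\ref{claim1}) then
gives $\gamma/4\leq c\,\ell^{3/2}\mu^{-1/8}$, which is false for large
$\mu$.

In the proofs of the claims we use the identities
\begin{equation}
 2\langle B(y,z),z\rangle=-\langle B(z,z),y\rangle,
 \qquad
 2\langle B(y,z),r\rangle=\mu\langle B(z,z),\phi\rangle.
 \label{eq:polar}
\end{equation}
To obtain them, let $D$ be either $I$ or $A-\mu$. By (\ref{hp:cons}),
the polynomial
$\tau\mapsto\langle B(z+\tau y,z+\tau y),D(z+\tau y)\rangle$ vanishes
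identically. Its linear coefficient is
$2\langle B(y,z),Dz\rangle+\langle B(z,z),Dy\rangle$, and
$(A-\mu)y=-\mu\phi$.

\step{Proof of first claim}
We introduce the quotient and its correction
$$G(s):=\frac{\Psi_{\mu}(w(s))}{\rho(s)^{2}}=\Psi_{\mu}(z(s)),
 \qquad
 \Ghat(s):=G(s)+\frac{2\langle w(s),(A-\mu)y(s)\rangle}{R^{2}}.$$

At $s=0$ we have $G(0)=\gamma$. Moreover $w(0)\in Q_{n}H$,
$|w(0)|\leq R/2$, and $|Q_{n}(A-\mu)y(0)|\leq|Ay(0)|$. Thus for large
$\mu$
\begin{equation}
 \Ghat(0)\geq\gamma-\frac{|Ay(0)|}{R}\geq\frac{7\gamma}{8}.
 \label{est:G0}
\end{equation}

At $s=T$ the two denominators are equal. Since
$w(T)+y(T)=u(-T)\in\Cmu$,
\begin{equation}
 \Ghat(T)=\frac{\Psi_{\mu}(u(-T))-\Psi_{\mu}(y(T))}{R^{2}}
 \leq\frac{1}{R^{2}}\left(\frac{F^{2}}{4\mu}+\mu|y(T)|^{2}\right)
 \leq\frac{\gamma}{8}.
 \label{est:GT}
\end{equation}

Both $G$ and $\Ghat$ are absolutely continuous. From (\ref{eq:z}),
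(\ref{hp:cons}) and (\ref{eq:polar}) we get
$$G'=2\langle z',r\rangle=
 2|r|^{2}+\frac{2\langle h,r\rangle}{\rho}
 +2\mu\langle B(z,z),\phi\rangle.$$
The mixed term equals $-2\mu R^{-2}\langle w,\phi\rangle$, and
$2\mu R^{-2}=\gamma/(4\kappa)$. Differentiating it by means of
(\ref{eq:w}), we find
\begin{align*}
 \Ghat'={}&2|r|^{2}+\frac{2\langle h,r\rangle}{\rho}
 +2\mu\left(1-\frac{\rho^{2}}{R^{2}}\right)\langle B(z,z),\phi\rangle\\
 &-\frac{\gamma}{4\kappa}\Bigl(\langle w,A\phi+\phi'\rangle
 +2\langle B(y,w),\phi\rangle+\langle h,\phi\rangle\Bigr)\\
 =:{}&I_{1}+I_{2}+I_{3}+I_{4}.
\end{align*}

On $[0,T]$ we have $\rho\leq R\leq c\,\mu^{1/2}$. Hence, using (Hp3) for
the last term,
$$I_{1}+I_{2}\geq|r|^{2}-\frac{|h|^{2}}{\rho^{2}},
 \qquad |I_{3}|\leq 2\mu|\langle B(z,z),\phi\rangle|,
 \qquad |I_{4}|\leq c(1+|w|)\leq c\,\mu^{1/2}Z.$$
We integrate over $[0,T]$. By (\ref{est:contra}), (\ref{est:T}),
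(\ref{est:G0}) and (\ref{est:GT}),
$$-\frac{3\gamma}{4}\geq\Ghat(T)-\Ghat(0)\geq
 \int_{0}^{T}|r|^{2}\,ds-\frac{\gamma}{2}
 -2\mu\int_{0}^{T}|\langle B(z,z),\phi\rangle|\,ds
 -c\,\ell\mu^{-1/2}Z,$$
which is (\ref{claim1}).

\step{Proof of second claim}
By (Hp3) we have $|\langle B(z,z),\phi\rangle|\leq cZ^{2}$. Since
$Z\geq 1$ and $\mu T\leq c\,\ell$, the first claim gives
\begin{equation}
 \int_{0}^{T}|r|^{2}\,ds\leq c\,\ell Z^{2}.
 \label{est:r}
\end{equation}

From (\ref{eq:z}), (\ref{hp:cons}) and (\ref{eq:polar}) we also have
$$(|z|^{2})'=2\langle r,z\rangle-2\langle B(z,z),y\rangle
 +\frac{2\langle h,z\rangle}{\rho}.$$
We integrate, and use the Cauchy--Schwarz inequality together with
(\ref{est:r}), (Hp3) and (\ref{est:contra}). For every $s\in[0,T]$ this
yields
\begin{equation}
 \left||z(s)|^{2}-|z(0)|^{2}\right|\leq
 c\,(T\ell)^{1/2}Z^{2}+c\,TZ^{2}+c\,T^{1/2}Z
 \leq c\,\ell\mu^{-1/2}Z^{2}.
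 \label{est:norm}
\end{equation}
Since $|z(0)|\leq 1$, it follows that
$Z^{2}\leq 1+c\,\ell\mu^{-1/2}Z^{2}$. As $Z$ is finite, we conclude that
$Z\leq 2$ for large $\mu$. Now (\ref{est:r}) and (\ref{est:norm}) reduce
to (\ref{claim2}).

\step{Proof of third claim}
The vector $z(0)$ involves only eigenvalues larger than $\mu$, and
$z(0)-a$ is its component on those larger than $\mu+\mu^{1/4}$.
Therefore
\begin{equation}
 |z(0)-a|^{2}\leq\mu^{-1/4}\Psi_{\mu}(z(0))=\gamma\mu^{-1/4}.
 \label{est:z0-a}
\end{equation}

Taking the scalar product of (\ref{eq:z}) with $a$, we write
$$\langle z,a\rangle'=\left\langle r+\frac{h}{\rho},a\right\rangle
 +2\langle B(y,z),a\rangle+\rho\langle B(z,z),a\rangle
 =:J_{1}+J_{2}+J_{3}.$$

By (\ref{claim2}), (\ref{est:contra}) and (\ref{est:T}),
$$\int_{0}^{T}|J_{1}|\,ds\leq
 \int_{0}^{T}\left(|r|+\frac{|h|}{\rho}\right)ds
 \leq c\,(T\ell)^{1/2}\leq c\,\ell\mu^{-1/2}.$$

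Next, $|z|_{1}^{2}=(1+\mu)|z|^{2}+\langle r,z\rangle\leq c\mu+|r|^{2}$.
So the second inequality in (Hp3) gives
$$\int_{0}^{T}|J_{2}|\,ds\leq
 c\int_{0}^{T}\left(\mu^{1/2}+|r|\right)ds\leq c\,\ell\mu^{-1/2}.$$

The term $J_{3}$ contains the factor $\rho$, which becomes as large as
$\sqrt{\mu}$. Here we use (Hp4) and the last bound in (\ref{est:a}),
which give $|J_{3}|\leq c\,\mu^{-1/4}\rho|r|$. By (\ref{est:T}) and
(\ref{claim2}),
$$\int_{0}^{T}|J_{3}|\,ds\leq c\,\mu^{-1/4}
 \left(\int_{0}^{T}\rho^{2}\,ds\right)^{1/2}
 \left(\int_{0}^{T}|r|^{2}\,ds\right)^{1/2}
 \leq c\,\ell^{1/2}\mu^{-1/4}.$$

Altogether, $|\langle z(s)-z(0),a\rangle|\leq c\,\ell\mu^{-1/4}$ on
$[0,T]$. We insert this bound, (\ref{est:z0-a}) and (\ref{claim2}) into
the identity
$$|z(s)-a|^{2}=|z(0)-a|^{2}+\left(|z(s)|^{2}-|z(0)|^{2}\right)
 -2\langle z(s)-z(0),a\rangle.$$
This proves (\ref{claim3}), and with it the theorem.\qed

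\subsection{Proof of Theorem~\ref{thm:dense}}

Write $\mu=\lambda_{n}$ and $q_{n}:=u_{n}(0)-u_{0}\in Q_{n}V_{1}$.

We first apply Theorem~\ref{thm:est} with $k=1$ and $v(t)\equiv u_{0}$.
In this case $|g(t)|\leq\Gamma:=|Au_{0}+B(u_{0},u_{0})|+F$. By
(\ref{est:coercive}), for large $n\in\Ng$ we obtain
$$\gamma|q_{n}|^{2}\leq\Psi_{\mu}(q_{n})\leq\frac{1+\Gamma^{2}}{\mu},$$
which proves (1).

Now let $f$ be continuous at $0$, and let $\ep>0$. Since $V_{5}$ is
dense in $H$, there is $v_{1}\in V_{5}$ such that
$$|v_{1}+Au_{0}+B(u_{0},u_{0})-f(0)|\leq\ep.$$
We apply Theorem~\ref{thm:est} with $k=2$ and $v(t)=u_{0}+tv_{1}$. The
function $g$ is bounded and continuous at $0$, so along $\Ng$
$$\limsup_{n\to+\infty}\mu\Psi_{\mu}(q_{n})\leq
 \lim_{\mu\to+\infty}2\mu\int_{-1}^{0}e^{2\mu t}|g(t)|^{2}\,dt
 =|g(0)|^{2}\leq\ep^{2}.$$
As $\ep$ is arbitrary, $\mu\Psi_{\mu}(q_{n})\to 0$, and (2) follows from
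the second inequality in (\ref{est:coercive}).

The last assertions hold because the solutions $u_{n}$ exist by
Proposition~\ref{prop:exist}, and $V_{5}$ is dense in $H$ and in
$V_{1}$.\qed

\section{Applications to the Navier--Stokes equations}\label{sec:appl}

\subsection{Planar domains and compact surfaces}

Let $\Omega$ be a smooth, compact, connected, oriented Riemannian
surface with smooth, possibly empty, boundary. The closure of a smooth
bounded planar domain is an example. We denote by $u^{\perp}$ the
rotation of a tangent vector by $\pi/2$, and we set
$\nabla^{\perp}\psi:=(\nabla\psi)^{\perp}$ and
$\curl u:=-\dive(u^{\perp})$, so that
$\curl\nabla^{\perp}\psi=\Delta\psi$. We consider
\begin{equation}
 u_{t}+\nabla_{u}u-\nu\,\nabla^{\perp}\curl u+\nabla p=f,
 \qquad \dive u=0,
 \label{eq:ns}
\end{equation}
with the conditions (\ref{bc}) if $\partial\Omega\neq\emptyset$. On
divergence-free fields, $\nabla^{\perp}\curl$ is the Hodge Laplacian,
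which in the plane is the usual one. The substitution
$u(t)=\nu\widetilde{u}(\nu t)$ reduces any viscosity $\nu>0$ to $\nu=1$.

Let $H$ be the space of $L^{2}$ vector fields which are orthogonal to
the gradients of all functions in $H^{1}(\Omega)$, and let $\Pi$ be the
orthogonal projection on $H$. By the Hodge decomposition
(see~\cite{Sch}), $H$ is the orthogonal sum
$$H=\mathcal{H}\oplus\nabla^{\perp}H^{1}_{0}(\Omega).$$
Here $\mathcal{H}$ is the finite-dimensional space of smooth fields
which are tangent to the boundary and have zero divergence and curl, and
$H^{1}_{0}=H^{1}$ if $\partial\Omega=\emptyset$.

We form an orthonormal basis of $H$ by adding to a basis of
$\mathcal{H}$ the fields
$e_{j}=\lambda_{j}^{-1/2}\nabla^{\perp}\varphi_{j}$, where the
$\varphi_{j}$ are the orthonormal (Dirichlet) eigenfunctions of
$-\Delta$ with eigenvalues $\lambda_{j}>0$. Let $A$ be the self-adjoint
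operator which vanishes on $\mathcal{H}$ and satisfies
$Ae_{j}=\lambda_{j}e_{j}$. Elliptic regularity for the stream function
shows that, for integer $k$, the space $V_{k}$ embeds continuously in
$H^{k}(\Omega)$. Moreover $V_{1}=H\cap H^{1}(\Omega)$, the space $V_{2}$
consists of the divergence-free $H^{2}$ fields satisfying (\ref{bc}),
and $Au=-\nabla^{\perp}\curl u$. Finally we set
$$B(u,v):=\frac{1}{2}\,\Pi\left(\nabla_{u}v+\nabla_{v}u\right),
 \qquad |\phi|_{*}:=\|\phi\|_{L^{\infty}(\Omega)}.$$

With these choices, problem (\ref{eq:ns}), (\ref{bc}) with $\nu=1$ is
equation (\ref{eq}) with force $\Pi f$.

\begin{prop}\label{prop:verif}
On every surface $\Omega$ as above, $A$ is nonnegative with compact
resolvent, and hypotheses (Hp2) through (Hp6) hold.
\end{prop}

\step{Proof}
The assertion about $A$ is clear from its definition. Below, $C$ denotes
constants depending only on $\Omega$.

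\step{Verification of (Hp2)}
Inequality (\ref{hp:cont}) follows from the embedding
$H^{2}(\Omega)\subseteq L^{\infty}(\Omega)$. By continuity, from now on
we may assume that all fields are finite combinations of eigenvectors,
and hence smooth.

Let $\omega:=\curl u$. From
$\nabla_{u}u=\omega u^{\perp}+\frac{1}{2}\nabla(u\cdot u)$ we obtain
\begin{equation}
 \langle B(u,u),\phi\rangle=\int_{\Omega}\omega\,u^{\perp}\cdot\phi
 \qquad\forall\phi\in H.
 \label{eq:lamb}
\end{equation}
For $\phi=u$ the integrand vanishes. For
$\phi=Au=-\nabla^{\perp}\omega$ the integral is
$-\frac{1}{2}\int_{\Omega}u\cdot\nabla(\omega^{2})=0$. This proves
(\ref{hp:cons}).

\step{Verification of (Hp3)}
Since $u$ and $v$ are divergence-free and tangent to the boundary, an
integration by parts gives
$$\langle B(u,v),\phi\rangle=-\frac{1}{2}\int_{\Omega}
 \left(v\cdot\nabla_{u}\phi+u\cdot\nabla_{v}\phi\right).$$
Also, $|B(u,\phi)|\leq C\|\phi\|_{C^{1}}\|u\|_{H^{1}}$ by the definition
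of $B$. Both inequalities now follow from the embedding
$H^{3}(\Omega)\subseteq C^{1}(\Omega)$.

\step{Verification of (Hp4)}
Let $u=\sum u_{j}e_{j}$ and $r:=(A-\mu)u$. We write
$u=u^{-}+\nabla^{\perp}\psi$, where
$$u^{-}:=\sum_{\lambda_{j}\leq\mu/2}u_{j}e_{j},
 \qquad
 \psi:=\sum_{\lambda_{j}>\mu/2}\lambda_{j}^{-1/2}u_{j}\varphi_{j}.$$
Since $(\nabla^{\perp}\psi)^{\perp}=-\nabla\psi$ and $\phi\in H$,
$$\int_{\Omega}\psi\,(\nabla^{\perp}\psi)^{\perp}\cdot\phi=
 -\frac{1}{2}\int_{\Omega}\nabla(\psi^{2})\cdot\phi=0.$$
So (\ref{eq:lamb}) can be rewritten as
\begin{equation}
 \langle B(u,u),\phi\rangle=
 \int_{\Omega}(\omega+\mu\psi)\,u^{\perp}\cdot\phi
 -\mu\int_{\Omega}\psi\,(u^{-})^{\perp}\cdot\phi.
 \label{eq:split}
\end{equation}

Now
$$\omega+\mu\psi=
 -\sum_{0<\lambda_{j}\leq\mu/2}\lambda_{j}^{1/2}u_{j}\varphi_{j}
 -\sum_{\lambda_{j}>\mu/2}
 \frac{\lambda_{j}-\mu}{\lambda_{j}^{1/2}}\,u_{j}\varphi_{j},$$
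and in both sums the coefficient of $u_{j}\varphi_{j}$ has modulus at
most $(2/\mu)^{1/2}|\lambda_{j}-\mu|$. Together with the definitions of
$\psi$ and $u^{-}$, this gives
$$\|\omega+\mu\psi\|_{L^{2}}\leq(2/\mu)^{1/2}|r|,
 \qquad \|\psi\|_{L^{2}}\leq(2/\mu)^{1/2}|u|,
 \qquad \mu|u^{-}|\leq 2|r|.$$
From (\ref{eq:split}) we conclude that
$|\langle B(u,u),\phi\rangle|\leq
3(2/\mu)^{1/2}\|\phi\|_{L^{\infty}}|u|\,|r|$.

\step{Verification of (Hp5)}
We use two known estimates. The first one is the bound for spectral
clusters in dimension two. If $\lambda\geq 1$, and $\chi$ is a linear
combination of those $\varphi_{j}$ for which
$\lambda_{j}^{1/2}\in[\lambda,\lambda+1]$, then
\begin{equation}
 \|\chi\|_{L^{\infty}}\leq C\lambda^{1/2}\|\chi\|_{L^{2}}.
 \label{est:sogge}
\end{equation}
See~\cite{S1} for closed manifolds, and the first theorem of~\cite{S2}
for the Dirichlet Laplacian on manifolds with boundary.

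The second one is the gradient bound
\begin{equation}
 \|\nabla\psi\|_{L^{\infty}}\leq C\left(
 \delta^{-1}\|\psi\|_{L^{\infty}}+\delta\|\Delta\psi\|_{L^{\infty}}\right)
 \qquad\forall\delta\in(0,1],
 \label{est:grad}
\end{equation}
valid for smooth $\psi$ vanishing on $\partial\Omega$. It follows from
the interior and boundary $W^{2,q}$ estimates
\cite[Theorems~9.11 and~9.13]{GilT}, with $q>2$, after rescaling
coordinate balls and half-balls of radius comparable to $\delta$ to unit
size.

Let $\mu\geq 1$, and let $a=\nabla^{\perp}\psi$ involve only eigenvalues
in $(\mu,\mu+\mu^{1/2}]$, a band which contains the one in (Hp5). Then
$\|\psi\|_{L^{2}}\leq\mu^{-1/2}|a|$ and
$\|\Delta\psi\|_{L^{2}}\leq(2\mu)^{1/2}|a|$. Applying (\ref{est:sogge})
with $\lambda=\mu^{1/2}$ to $\psi$ and to $\Delta\psi$, we get
$$\|\psi\|_{L^{\infty}}\leq C\mu^{-1/4}|a|,
 \qquad \|\Delta\psi\|_{L^{\infty}}\leq C\mu^{3/4}|a|.$$
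Now (\ref{est:grad}) with $\delta=\mu^{-1/2}$ gives
$\|a\|_{L^{\infty}}\leq C\mu^{1/4}|a|$.

\step{Verification of (Hp6)}
By Weyl's law, $\lambda_{n}/n\to 4\pi/\mathrm{Area}(\Omega)$. Hence
$\lambda_{n+1}-\lambda_{n}\geq\gamma$ for infinitely many $n$ whenever
$0<\gamma<4\pi/\mathrm{Area}(\Omega)$.\qed
\bigskip

When $f$ does not depend on time, we denote by $S(t)$ the usual
semigroup of weak solutions on $H$. By uniqueness, every eternal
solution satisfies $u(0)=S(t)u(-t)$ for all $t>0$. Thus
Theorem~\ref{thm:dense} and Proposition~\ref{prop:verif} give the
following result.

\begin{thm}[Bardos--Tartar property]\label{thm:ns}
Let $\Omega$ be a smooth bounded planar domain, or any compact surface
as above. Let $\nu>0$ and $f\in L^{\infty}(\re;L^{2}(\Omega))$.
\begin{enumerate}
 \item[(1)] \emph{(Time-dependent forces)} For every $u_{0}\in H$ and
 every $\ep>0$, problem (\ref{eq:ns}), (\ref{bc}) has a solution
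 $$u\in C^{0}(\re;H^{1}(\Omega))\cap
 L^{2}_{\mathrm{loc}}(\re;H^{2}(\Omega))$$
 whose energy grows at most exponentially as $t\to-\infty$, and such
 that $\|u(0)-u_{0}\|_{L^{2}(\Omega)}<\ep$.
 \item[(2)] \emph{(Time-independent forces)} If $f$ does not depend on
 time, then the set $\bigcap_{t>0}S(t)H$ is dense in $H$. It is also
 dense in $H\cap H^{1}(\Omega)$ for the $H^{1}$ norm.
\end{enumerate}
\end{thm}

\begin{rmk}
\begin{em}
The verification above also covers $A+\beta I$ for any
$\beta\geq-\lambda_{1}$. It is enough to use it with $\mu-\beta$ in
place of $\mu$, and to increase $K$. So Theorem~\ref{thm:ns} remains
true with a linear friction term. It also holds on the unit sphere with
the viscosity operator given by the deformation tensor, which is $A-2I$.
\end{em}
\end{rmk}

\subsection{Smooth data on closed surfaces}

When there is no boundary, the curve $v$ in Theorem~\ref{thm:est} can be
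chosen to solve the equation to any order at $t=0$. This gives a
nonlinear counterpart of the rapid convergence of the eigenfunction
expansion of a smooth field.

\begin{thm}[Rapid convergence in all Sobolev norms]\label{thm:smooth}
Let $\partial\Omega=\emptyset$ and $\nu=1$. Let
$f\in L^{\infty}(\re;H)$ be smooth on $[-1,0]\times\Omega$, and let
$u_{0}\in H$ be smooth. For each $n\in\Ng$, let $u_{n}$ be any
$\lambda_{n}$-slow solution of (\ref{eq:ns}) with
$P_{n}u_{n}(0)=P_{n}u_{0}$.

Then for all positive integers $j$ and $k$,
$$\|u_{n}(0)-u_{0}\|_{H^{j}(\Omega)}=O(\lambda_{n}^{-k})
 \qquad\mbox{as }n\to+\infty\mbox{ in }\Ng.$$
\end{thm}

\step{Proof}
Write $\mu=\lambda_{n}$ and $q_{n}:=u_{n}(0)-u_{0}$. On a closed surface
$V_{j}=H\cap H^{j}(\Omega)$ with equivalent norms, and $\Pi$ is bounded
on every $H^{j}(\Omega)$. Since
$|q_{n}|_{j}^{2}\leq|q_{n}|\,|q_{n}|_{2j}$, it is enough to show that
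$|q_{n}|$ decays faster than every power of $\mu$, and that each norm
$|u_{n}(0)|_{j}$ is bounded by some power of $\mu$. Constants below do
not depend on $n$.

\step{Decay in $H$}
Let $f_{i}$ be the Taylor coefficients of $f$ at $t=0$. Define smooth
fields $v_{i}\in H$ by $v_{0}:=u_{0}$ and
$$(i+1)v_{i+1}:=f_{i}-Av_{i}-\sum_{l=0}^{i}B(v_{l},v_{i-l}).$$
For $v(t):=\sum_{i=0}^{k}t^{i}v_{i}$ we have $|g(t)|\leq C_{k}|t|^{k}$
on $[-1,0]$. So Theorem~\ref{thm:est} and (\ref{est:coercive}) give
$|q_{n}|^{2}=O(\mu^{-k})$ for every $k$.

\step{Polynomial bounds in higher norms}
Let $u=u_{n}$, with $n$ large. Since $|u_{n}(0)|$ is bounded,
Proposition~\ref{prop:cone} shows that $|u(t)|\leq C$ and
$|u(t)|_{1}\leq C\mu^{1/2}$ on $[-1/\mu,0]$. By parabolic regularity,
$u$ is smooth on $(-1,0]\times\Omega$. We have
$B(u,u)=\Pi\dive(u\otimes u)$, and Moser's product estimate reads
$\|u\otimes u\|_{H^{j}}\leq C_{j}\|u\|_{L^{\infty}}\|u\|_{H^{j}}$
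(see \cite[Chapters~13 and~17]{T} for these standard facts). By
interpolation, for $j\geq 1$,
$$|B(u,u)|_{j-1}\leq C_{j}|u|_{3/2}\,|u|_{j}\leq
 C_{j}|u|_{1}^{1+1/(2j)}\,|u|_{j+1}^{1-1/(2j)}.$$

We multiply (\ref{eq}) by $(I+A)^{j}u$ and apply Young's inequality. On
$[-1/\mu,0]$ we obtain
\begin{equation}
 \frac{d}{dt}|u|_{j}^{2}+|u|_{j+1}^{2}\leq
 C_{j}\left(1+|u|_{1}\right)^{4j+2}\leq C_{j}'\,\mu^{2j+1}.
 \label{est:high}
\end{equation}

Set $t_{j}:=-1/(j\mu)$, and suppose that $|u|_{j}$ is bounded by a power
of $\mu$ on $[t_{j},0]$, as we know for $j=1$. Integrating
(\ref{est:high}) over $[t_{j},t_{j+1}]$, we find a time in this interval
at which $|u|_{j+1}$ is bounded by a power of $\mu$. Then
(\ref{est:high}) with $j+1$ in place of $j$ gives a bound of the same
kind on all of $[t_{j+1},0]$. The conclusion follows by induction.\qed

\begin{thebibliography}{99}

\bibitem{BT} C.~Bardos, L.~Tartar, Sur l'unicit\'e r\'etrograde des
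\'equations paraboliques et quelques questions voisines, \emph{Arch.
Rational Mech. Anal.} \textbf{50} (1973), 10--25.

\bibitem{BLT} D.~Barnes, S.~Liew, E.~S.~Titi, The Bardos--Tartar
conjecture for the Navier--Stokes equations, arXiv:2610.21530 (2026).

\bibitem{CFKM} P.~Constantin, C.~Foias, I.~Kukavica, A.~J.~Majda,
Dirichlet quotients and 2D periodic Navier--Stokes equations, \emph{J.
Math. Pures Appl.} \textbf{76} (1997), 125--153.

\bibitem{D} R.~Dascaliuc, On backward-time behavior of the solutions to
the 2-D space periodic Navier--Stokes equations, \emph{Ann. Inst. H.
Poincar\'e Anal. Non Lin\'eaire} \textbf{22} (2005), 385--401.

\bibitem{FS} C.~Foias, J.-C.~Saut, Asymptotic behavior, as
$t\to+\infty$, of solutions of Navier--Stokes equations and nonlinear
spectral manifolds, \emph{Indiana Univ. Math. J.} \textbf{33} (1984),
459--477.

\bibitem{GGH} M.~Ghisi, M.~Gobbino, A.~Haraux, Optimal decay estimates
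for the general solution to a class of semi-linear dissipative
hyperbolic equations, \emph{J. Eur. Math. Soc.} \textbf{18} (2016),
1961--1982.

\bibitem{GilT} D.~Gilbarg, N.~S.~Trudinger, \emph{Elliptic Partial
Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{GT} Y.~Guo, E.~S.~Titi, On the backward behavior of some
dissipative evolution equations, \emph{Phys. D} \textbf{306} (2015),
34--47.

\bibitem{KM} I.~Kukavica, M.~Malcok, Backward behavior of solutions of
the Kuramoto--Sivashinsky equation, \emph{J. Math. Anal. Appl.}
\textbf{307} (2005), 455--464.

\bibitem{L} J.-L.~Lions, \emph{Quelques m\'ethodes de r\'esolution des
probl\`emes aux limites non lin\'eaires}, Dunod, Paris, 1969.

\bibitem{MPS} J.~Mallet-Paret, G.~R.~Sell, Inertial manifolds for
reaction diffusion equations in higher space dimensions, \emph{J. Amer.
Math. Soc.} \textbf{1} (1988), 805--866.

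\bibitem{Sch} G.~Schwarz, \emph{Hodge Decomposition: A Method for
Solving Boundary Value Problems}, Lecture Notes in Math. 1607, Springer,
1995.

\bibitem{S1} C.~D.~Sogge, Concerning the $L^{p}$ norm of spectral
clusters for second-order elliptic operators on compact manifolds,
\emph{J. Funct. Anal.} \textbf{77} (1988), 123--138.

\bibitem{S2} C.~D.~Sogge, Eigenfunction and Bochner Riesz estimates on
manifolds with boundary, \emph{Math. Res. Lett.} \textbf{9} (2002),
205--216.

\bibitem{T} M.~E.~Taylor, \emph{Partial Differential Equations III.
Nonlinear Equations}, 2nd ed., Springer, 2011.

\bibitem{V} J.~Vukadinovi\'c, Density of global trajectories for
filtered Navier--Stokes equations, \emph{Nonlinearity} \textbf{17}
(2004), 953--974.

\end{thebibliography}

\end{document}
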